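# A short proof of the Meiners–Mentemeier theorem on smoothing equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meiners and Mentemeier found all solutions of $X\overset d=\sum_jT_jX_j+C$ when the $T_j$ are random similarity matrices, for instance complex numbers. The solutions are randomly shifted and stopped $(U,\alpha)$-stable Lévy processes. We give a short proof based on one estimate: the suitably centred characteristic function of a homogeneous solution is $1+O(|x|^\alpha)$. The proof uses no Lévy triplets, no structure theory of similarity groups and no earlier classification of fixed points. It also removes the extra hypotheses previously imposed when $\alpha=1$.

## 1. Introduction

### Setting

Let $G$ be the group of similarities $ro$ of $\mathbb R^d$, where $r>0$ and $o$ is orthogonal. Thus $|gx|=|g^{\mathsf T}x|=\|g\|\,|x|$ for $g\in G$. Let $(C,N,T_1,\dots,T_N)$ be random, with $C\in\mathbb R^d$, $0\le N<\infty$, $T_j\in G$, and arbitrary dependence. We study
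$$X\overset d=\sum_{j=1}^N T_jX_j+C,\tag{1}$$
where the $X_j$ are i.i.d. copies of $X$, independent of the coefficients. The equation is *homogeneous* if $C=0$.

Put $m(s)=\mathbb E\sum_j\|T_j\|^s$. We assume throughout that for some $\alpha>0$, with $W_1=\sum_j\|T_j\|^\alpha$,
$$\mathbb EN>1,\quad m(\alpha)=1,\quad \mathbb E\sum_j\|T_j\|^\alpha\log\|T_j\|\in(-\infty,0),\quad \mathbb E[W_1\log^+W_1]<\infty.\tag{A}$$
These are conditions (A1)–(A3) of [MM].

Attach i.i.d. copies $(C(v),N(v),T_1(v),\dots)$ of the coefficients to all finite words $v$ over $\mathbb N$, the empty word carrying the original coefficients. Set $L_\varnothing=I$ and $L_{vj}=L_vT_j(v)$ for $j\le N(v)$. Sums and products over $v$ run only over the words reached in this way, so each generation is finite.

Let $\mathcal F_n$ be generated by the coefficients at words of length less than $n$, and $\mathcal F$ by all the coefficients. If $F$ is a function of the marked tree, $[F]_v$ denotes the same function of the subtree rooted at $v$. Define
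$$S_v=-\log\|L_v\|,\qquad W_n=\sum_{|v|=n}e^{-\alpha S_v},\qquad Z_n=\sum_{|v|=n}L_v,\qquad W_n^*=\sum_{|v|<n}L_vC(v).$$
The nonnegative martingale $W_n$ converges a.s. to a limit $W=\sum_j\|T_j\|^\alpha[W]_j$. Biggins' theorem [B, L] states that $\mathbb EW=1$ under (A).

An *endogenous solution* is an $\mathcal F$-measurable random vector $Z$ with $Z=\sum_jT_j[Z]_j$ a.s.

Let $U$ be the smallest closed subgroup of $G$ that a.s. contains $T_1,\dots,T_N$. A Lévy process $Y$ with $\mathbb Ee^{i\langle x,Y_t\rangle}=e^{t\psi(x)}$ is *strictly $(U,\alpha)$-stable* if
$$\psi(u^{\mathsf T}x)=\|u\|^\alpha\psi(x)\qquad(u\in U,\ x\in\mathbb R^d).\tag{2}$$
The zero process is allowed.

### Results

**Theorem 1.** *Assume (A), and suppose that $W_n^*\to W^*$ in probability. A law on $\mathbb R^d$ solves (1) if and only if it is the law of*
$$W^*+Z+Y_W,$$
*where $Z$ is an endogenous solution and $Y$ is a strictly $(U,\alpha)$-stable Lévy process independent of $(W^*,W,Z)$.*

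**Theorem 2.** *Under (A), the endogenous solutions are exactly the following.*

* *(a) If $\alpha<1$: only $0$.*
* *(b) If $\alpha=1$: the vectors $Wz$, where $z\in\mathbb R^d$ satisfies $T_jz=\|T_j\|z$ for all $j\le N$ a.s., or equivalently $\mathbb E[Z_1]z=z$.*
* *(c) If $1<\alpha<2$: the limits $\lim_n Z_nz$, for those $z\in\mathbb R^d$ for which $(Z_nz)$ is a uniformly integrable martingale. Such a martingale is bounded in $L^s$ for $1\le s<\alpha$. A sufficient condition on $z$ is that $\mathbb E[Z_1z]=z$, and that $\mathbb E|Z_1z|^\beta<\infty$ and $m(\beta)<1$ for some $\beta\in(\alpha,2]$.*
* *(d) If $\alpha\ge2$: the constants $z$ with $Z_1z=z$ a.s.*

### Previous work

For nonnegative scalar weights, Alsmeyer, Biggins and Meiners [ABM] determined the nonnegative solutions of the homogeneous equation, and Alsmeyer and Meiners [AMe] determined the real solutions of (1). Iksanov and Meiners [IM] treated real scalar weights in $\mathbb R^d$.

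Theorems 1 and 2 are due to Meiners and Mentemeier [MM, Theorem 1.5 and Proposition 1.1], who assume in addition one of two conditions when $\alpha=1$:

* their (A4), which requires the measure $\mu$ of Section 2 to be spread out on $G$;
* their (A4′), which requires the orthogonal parts of the $T_j$ to generate a finite group, and the logarithmic norms to be spread out.

Both conditions also require further logarithmic moments. Even for positive scalar weights, [AMe] and [IM] assume $\mathbb E\sum_jT_j(\log^-T_j)^2<\infty$ when $\alpha=1$.

The proof in [MM] is the only one I know for similarity weights. It constructs a random Lévy triplet and identifies its three components separately, using the classifications in [ABM, AMe] and a Choquet–Deny theorem of Guivarc'h [Gui]. For $\alpha=1$ it also uses convergence rates for multitype general branching processes, a quantitative Markov renewal theorem, and the theory of operator-stable laws.

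Alsmeyer and Mallein [AMa] found a much simpler method for nonnegative weights and monotone solutions of the functional equation, such as Laplace transforms. They prove an a priori bound using first-passage lines, apply a Choquet–Deny lemma to the expected logarithm of the multiplicative martingale limit, and conclude by conditioning. We follow this scheme. Their a priori bound relies on positivity and monotonicity, which characteristic functions lack.

### What is new

1. We prove the a priori bound for characteristic functions and similarity weights (Proposition 4). With it, the whole characteristic exponent is identified at once, by the same argument for every $\alpha$ and every $U$.
2. For $\alpha=1$, a short compactness argument replaces all the rate-of-convergence theory.
3. Consequently, **Theorems 1 and 2 hold for $\alpha=1$ under (A) alone**. An example satisfying neither (A4) nor (A4′) is the complex equation with $T_1=\xi^{1+i}$ and $T_2=(1-\xi)^{1+i}$, where $\xi$ is uniform on $(0,1)$.

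Apart from Biggins' theorem, we use only textbook probability. The explicit formulas for exponents satisfying (2), given in [MM, Proposition 1.6], are a separate result that we neither use nor reprove.

Below, $K$ denotes a finite deterministic constant that may change from line to line.

## 2. First-passage lines

The material in this section is standard. Let $\mu=\mathbb E\sum_j\|T_j\|^\alpha\delta_{T_j}$. This is a probability measure on $G$, and $U$ is the closed group generated by its support. Let $\Lambda_n=g_1\cdots g_n$ with the $g_k$ i.i.d. of law $\mu$, and put $\sigma_n=-\log\|\Lambda_n\|$. By (A), $(\sigma_n)$ is a random walk with $\mathbb E\sigma_1\in(0,\infty)$.

For $t\ge0$ put $\tau_t=\min\{n:\sigma_n>t\}$ and $R_t=\sigma_{\tau_t}-t$. We use two basic facts about such walks, namely transience and the elementary renewal theorem (see [Gut]):
$$c:=\sup_{s\in\mathbb R}\mathbb E\,\#\{n:\sigma_n\in(s-1,s]\}<\infty,\qquad \frac{\mathbb E\tau_t}{t}\to\frac1{\mathbb E\sigma_1}.$$
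Splitting according to the position before the jump over $t$, the first fact gives $\mathbb P(R_t>b)\le c\sum_{k\ge0}\mathbb P(\sigma_1>b+k)$. Wald's identity gives $\mathbb ER_t=\mathbb E\sigma_1\,\mathbb E\tau_t-t$. Hence
$$\lim_{b\to\infty}\sup_{t\ge0}\mathbb P(R_t>b)=0,\qquad \mathbb ER_t=o(t)\quad(t\to\infty).\tag{3}$$

Write $v|k$ for the ancestor of $v$ in generation $k$. Induction on $n$ gives the many-to-one formula
$$\mathbb E\sum_{|v|=n}e^{-\alpha S_v}F(S_{v|0},\dots,S_{v|n})=\mathbb EF(\sigma_0,\dots,\sigma_n)\qquad(F\ge0).$$
In particular,
$$\mathbb E\,\#\{v:S_v\le t\}=\sum_n\mathbb E[e^{\alpha\sigma_n};\sigma_n\le t]\le c\sum_{k\ge0}e^{\alpha(t-k)}<\infty.$$
So $\max_{|v|=n}\|L_v\|\to0$ a.s. (with $\max\emptyset=0$), and the *first-passage line*
$$\mathcal L_t=\{v:\ S_v>t,\ \ S_{v|k}\le t\text{ for all }k<|v|\}$$
is a.s. finite. Summing the many-to-one formula over generations gives
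$$\mathbb E\sum_{v\in\mathcal L_t}e^{-\alpha S_v}F(S_v-t)=\mathbb EF(R_t)\qquad(F\ge0).\tag{4}$$
Put $V_t=\sum_{v\in\mathcal L_t}e^{-\alpha S_v}$.

**Lemma 3.** *(a) Let $X$ solve the homogeneous equation, and let the $X_v$ be i.i.d. copies of $X$ independent of $\mathcal F$. Then $\sum_{v\in\mathcal L_t}L_vX_v\overset d=X$.*

*(b) There is $p>0$ such that $\mathbb P(V_t\ge1/2)\ge2p$ for all $t\ge0$.*

*Proof.* (a) The characteristic function $\phi$ of $X$ satisfies
$$\phi(x)=\mathbb E\prod_j\phi(T_j^{\mathsf T}x).\tag{5}$$
Start from the set $\{\varnothing\}$ and, in each round, replace every vertex with $S_v\le t$ by its children. The vertices replaced in round $n+1$ lie in generation $n$. Conditioning on $\mathcal F_n$ and using (5), we see that the expectation of $\prod_v\phi(L_v^{\mathsf T}x)$ over the current set remains $\phi(x)$. Almost surely the set eventually equals $\mathcal L_t$, and bounded convergence proves (a).

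(b) Apply the same argument to $W$ and the scalar weights $\|T_j\|^\alpha$. Since $\mathbb EW=1$, it shows that $V_t$ is the conditional expectation, given $\mathcal F$, of a variable distributed as $W$. So the $V_t$ are uniformly integrable with mean $1$. As $\mathbb E[V_t;V_t\ge1/2]\ge1/2$, the claim follows. ∎

## 3. The a priori bound

**Proposition 4.** *Let $X$ solve the homogeneous equation. Then $\mathbb E|X|^s<\infty$ for $0<s<\alpha$. If $\alpha=2$ then $\mathbb E|X|^2<\infty$, and if $\alpha>2$ then $X$ is constant. Put $w=0$ if $\alpha\le1$, and $w=\mathbb EX$ if $\alpha>1$. Then*
$$\big|\mathbb Ee^{i\langle x,X-w\rangle}-1\big|\le K|x|^\alpha\qquad(x\in\mathbb R^d).\tag{6}$$

*Proof.* Multiplying $X$ by a small positive constant, we may assume that $\mathbb E[2\wedge|X|]\le p/2\le1/4$. Let $\phi$ be the characteristic function of $X$, and $B$ the closed unit ball. Then $|\phi-1|\le1/4$ on $B$. Let $\ell$ be the principal logarithm of $\phi$ on $B$.

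**Step 1: an estimate on each line.** By Lemma 3(a), $\Pi_t(x)=\prod_{v\in\mathcal L_t}\phi(L_v^{\mathsf T}x)$ is the conditional characteristic function, given $\mathcal F$, of a vector distributed as $X$. Therefore
$$\mathbb E\sup_B|\Pi_t-1|\le\mathbb E[2\wedge|X|]\le p/2.$$
So with probability at least $1-p$ we have $|\Pi_t-1|\le1/2$ on all of $B$. In that case $\sum_{v\in\mathcal L_t}\ell(L_v^{\mathsf T}x)$ is the principal logarithm of $\Pi_t(x)$ on $B$, because it is a continuous logarithm vanishing at $0$. Its modulus is then at most $\log 2$. By Lemma 3(b), the event
$$\Gamma_t=\Big\{V_t\ge\tfrac12,\quad \sup_{x\in B}\Big|\sum_{v\in\mathcal L_t}\ell(L_v^{\mathsf T}x)\Big|\le1\Big\}$$
has probability at least $p$, for every $t\ge0$.

**Step 2: the real part.** Let $X'$ be an independent copy of $X$, and consider the nondecreasing function $q(r)=\mathbb E[1\wedge r^2|X-X'|^2]$. For $y\in B$,
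$$-2\operatorname{Re}\ell(y)\ge1-|\phi(y)|^2=\mathbb E[1-\cos\langle y,X-X'\rangle].$$
For every $y\in\mathbb R^d$, the average of $1-\cos\langle x,y\rangle$ over $x\in B$ is at least $c_d(1\wedge|y|^2)$, with $c_d>0$. Averaging over $x\in B$ therefore gives
$$\sum_{v\in\mathcal L_t}q(e^{-S_v})\le2/c_d\quad\text{on }\Gamma_t.$$

By (3), choose $b$ with $\mathbb P(R_t>b)\le p/8$ for all $t$. By (4) and Markov's inequality, the vertices with $S_v>t+b$ contribute more than $1/4$ to $V_t$ with probability at most $p/2$. So, with positive probability, $\Gamma_t$ occurs and the vertices with $t<S_v\le t+b$ contribute at least $1/4$. There are then at least $e^{\alpha t}/4$ such vertices, whence $e^{\alpha t}q(e^{-t-b})\le8/c_d$. This holds for all $t\ge0$, and $q\le1$, so
$$q(r)\le Kr^\alpha\qquad(r>0).\tag{7}$$

**Step 3: the case $\alpha\ne1$.** Suppose $\alpha\ge2$. By (7), $\mathbb E|X-X'|^2=\lim_{r\downarrow0}q(r)/r^2$ is finite, and it is zero if $\alpha>2$. So $X$ is square integrable, and constant if $\alpha>2$. Now (6) follows from $|e^{i\theta}-1-i\theta|\le\theta^2/2$.

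Suppose $\alpha<2$. Then $\mathbb P(|X-X'|>r)\le q(1/r)\le Kr^{-\alpha}$. If $r_0$ is a median of $|X|$, then $\mathbb P(|X|>r+r_0)\le2\,\mathbb P(|X-X'|>r)$. Hence
$$\mathbb P(|X|>r)\le Kr^{-\alpha}\qquad(r>0).\tag{8}$$
This gives the stated moments, and $X-w$ satisfies a bound of the same form. Integrating these tails, we bound the left side of (6), for $r=|x|$, by
$$\begin{aligned}\mathbb E[2\wedge r|X|]&\le Kr^\alpha&&\text{if }\alpha<1,\\ 2\,\mathbb E\big[r|X-w|\wedge r^2|X-w|^2\big]&\le Kr^\alpha&&\text{if }1<\alpha<2.\end{aligned}$$

**Step 4: the case $\alpha=1$.** Consider the truncated mean $a(t)=\mathbb E[X;|X|\le e^t]$, for $t\in\mathbb R$. Integrating (8) gives $\mathbb E[|X|^2;|X|\le r]\le Kr$ and
$$|a(t+s)-a(t)|\le K(1+|s|)\qquad(s,t\in\mathbb R).\tag{9}$$
In particular $|a(t)|\le K(1+|t|)$. Splitting the expectation that defines $\phi(x)$ at $|X|=1/|x|$ gives, uniformly in $x\ne0$,
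$$\phi(x)-1=i\langle x,a(-\log|x|)\rangle+O(|x|).\tag{10}$$
On $B$ the same expansion holds for $\ell(x)$, since $|\ell-(\phi-1)|\le|\phi-1|^2=O(|x|)$ there.

As $|a(t)|\le1$ for $t\le0$, it remains to show that $a$ is bounded on $[0,\infty)$. Suppose it is not. We find a direction of growth of $a$, show that the weights do not rotate it, and contradict Step 1.

*Choice of scales.* The numbers
$$D_k=\sup_{t\ge0}\frac{|a(t)|}{1+t/k}\qquad(k\ge1)$$
are finite and tend to infinity. Choose $t_k$ where the ratio is at least $D_k/2$, and put
$$A_k=|a(t_k)|,\qquad a_k(s)=a(t_k+s)/A_k.$$
Then $A_k\to\infty$, so $t_k\to\infty$. For large $k$, the choice of $t_k$ gives
$$|a_k(s)|\le2\,\frac{k+t_k+s}{k+t_k}\le2+\frac{2s}{t_k}\qquad(s\ge0).\tag{11}$$
Pass to a subsequence along which $a_k(0)$ converges to a unit vector $z$. By (9), $a_k\to z$ locally uniformly on $\mathbb R$, and $|a_k(s)|\le K(1+|s|)$.

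*The weights do not rotate $z$.* Put $\lambda_k=A_ke^{-t_k}$, so that $\lambda_k\to0$. By (10), for $y\ne0$,
$$\frac{\phi(e^{-t_k}y)-1}{\lambda_k}=i\langle y,a_k(-\log|y|)\rangle+O(|y|/A_k)\longrightarrow i\langle y,z\rangle,$$
and the left side is bounded in modulus by $K|y|(1+|\log|y||)$.

Take $x=e^{-t_k}z$ in (5), subtract $1$, divide by $\lambda_k$, and let $k\to\infty$. Dominated convergence applies, because $|\prod_j\zeta_j-1|\le\sum_j|\zeta_j-1|$ when all $|\zeta_j|\le1$, and
$$\mathbb E\sum_j\|T_j\|\big(1+\big|\log\|T_j\|\big|\big)=1+\mathbb E|\sigma_1|<\infty.$$
We obtain $1=\mathbb E\sum_j\langle T_j^{\mathsf T}z,z\rangle$. But $\langle T_j^{\mathsf T}z,z\rangle\le\|T_j\|$ and $m(1)=1$. So equality holds in each term, which means that
$$T_j^{\mathsf T}z=T_jz=\|T_j\|z\quad\text{for all }j\le N,\text{ a.s.}\tag{12}$$

*The contradiction.* By (12), a.s. $L_v^{\mathsf T}z=e^{-S_v}z$ for all $v$. The expansion (10) for $\ell$ then gives, for $v\in\mathcal L_{t_k}$,
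$$A_k^{-1}\ell(L_v^{\mathsf T}z)=e^{-S_v}\big(i\langle z,a_k(S_v-t_k)\rangle+O(1/A_k)\big).$$
Using Step 1 for the first inequality and (4) for the second, we get
$$p\Big(\frac12-\frac1{A_k}\Big)\le\mathbb E\Big|\frac1{A_k}\sum_{v\in\mathcal L_{t_k}}\ell(L_v^{\mathsf T}z)-iV_{t_k}\Big|\le\mathbb E|a_k(R_{t_k})-z|+\frac K{A_k}.$$
By (11), for every $b>0$,
$$\mathbb E|a_k(R_{t_k})-z|\le\sup_{0\le s\le b}|a_k(s)-z|+3\,\mathbb P(R_{t_k}>b)+\frac{2\,\mathbb ER_{t_k}}{t_k}.$$
Let $k\to\infty$ and then $b\to\infty$. By (3) we obtain $p/2\le0$, a contradiction. So $a$ is bounded, and (10) gives (6). ∎

## 4. A Choquet–Deny lemma

Much more general results of the following kind are known [Gui, BF]. The case we need follows from the usual martingale argument together with recurrence of the orthogonal parts.

**Lemma 5.** *Let $f:G\to\mathbb C$ be bounded, with $\sup_g|f(gh)-f(g)|\to0$ as $h\to I$. If $f(g)=\int f(gh)\,\mu(dh)$ for all $g\in G$, then $f(u)=f(I)$ for every $u\in\operatorname{supp}\mu$.*

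*Proof.* Both $f(\Lambda_n)$ and $f(u\Lambda_n)$ are bounded martingales, with means $f(I)$ and $f(u)$. It suffices to show that their limits agree a.s.

Put $\delta_n^2=\int|f(\Lambda_nh)-f(\Lambda_n)|^2\mu(dh)$. Orthogonality of martingale increments gives $\sum_n\mathbb E\delta_n^2<\infty$, so $\delta_n\to0$ a.s. Every open neighbourhood $H$ of $I$ has $\mu(uH)>0$, and averaging over $uH$ gives
$$|f(\Lambda_nu)-f(\Lambda_n)|\le\sup_{g\in G,\,h\in H}|f(gh)-f(g)|+\mu(uH)^{-1/2}\delta_n.$$
Hence $f(\Lambda_nu)-f(\Lambda_n)\to0$ a.s.

Let $O_n=\Lambda_n/\|\Lambda_n\|$, and let $O$ be an independent Haar-distributed orthogonal matrix. The sequence $(OO_n)_{n\ge0}$ is stationary. By Poincaré recurrence,
$$\liminf_n\|O_n-I\|=\liminf_n\|OO_n-O\|=0\quad\text{a.s.}$$
Now $u\Lambda_n=\Lambda_nu\,h_n$ with $h_n=u^{-1}O_n^{-1}uO_n$, and $h_n\to I$ along a random subsequence. Along this subsequence $f(u\Lambda_n)-f(\Lambda_nu)\to0$. So the two martingale limits agree. ∎

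## 5. Proof of Theorem 1

We first identify the limit of the multiplicative martingale, a tool used for smoothing equations in [BK, C].

**Proposition 6.** *Let $X$ solve the homogeneous equation, with characteristic function $\phi$ and with $w$ as in Proposition 4. Then $Z_nw$ converges a.s. to an endogenous solution $Z$. Moreover, there is a strictly $(U,\alpha)$-stable Lévy process whose exponent $\psi$ satisfies, for every $x$,*
$$M_n(x):=\prod_{|v|=n}\phi(L_v^{\mathsf T}x)\longrightarrow\exp\big(i\langle x,Z\rangle+W\psi(x)\big)\quad\text{a.s.}$$

*Proof.* **The shift.** If $\alpha\le1$, then $w=0$ and $Z=0$. If $\alpha>1$, then $Z_nw=\mathbb E[\sum_{|v|=n}L_vX_v\mid\mathcal F]$, and the sum is distributed as $X$ by iteration of the equation. So $(Z_nw)$ is uniformly integrable with mean $w$. The identities
$$Z_{n+1}w=\sum_{|v|=n}L_v[Z_1w]_v=\sum_jT_j[Z_nw]_j$$
show that it is a martingale and that its limit $Z$ is an endogenous solution.

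**Convergence of the exponents.** Put $\chi(x)=\mathbb Ee^{i\langle x,X-w\rangle}-1$. We have
$$e^{i(s+t)}-e^{is}=(e^{it}-1)+(e^{is}-1)(e^{it}-1),\qquad \mathbb E|e^{i\langle x,X-w\rangle}-1|^2=-2\operatorname{Re}\chi(x).$$
So Cauchy–Schwarz and (6) give
$$|\chi(x+y)-\chi(x)|\le\rho(x,y):=K\big(|y|^\alpha+|x|^{\alpha/2}|y|^{\alpha/2}\big).$$
The random functions $\Psi_n(x)=\sum_{|v|=n}\chi(L_v^{\mathsf T}x)$ therefore satisfy
$$\Psi_n(0)=0,\qquad|\Psi_n(x+y)-\Psi_n(x)|\le W_n\,\rho(x,y).\tag{13}$$
We have $|1+\chi|\le1$ and $\operatorname{Re}\chi\le0$. Also $|1+\zeta-e^\zeta|\le|\zeta|^2$ when $\operatorname{Re}\zeta\le0$. Comparing the products factor by factor,
$$\big|e^{-i\langle x,Z_nw\rangle}M_n(x)-e^{\Psi_n(x)}\big|\le\sum_{|v|=n}|\chi(L_v^{\mathsf T}x)|^2\le K|x|^{2\alpha}W_n\max_{|v|=n}\|L_v\|^\alpha\to0\quad\text{a.s.}\tag{14}$$

By (5), $M_n(x)$ is a bounded martingale. So a.s. $e^{\Psi_n(x)}$ converges for all rational $x$. By (13) and Arzelà–Ascoli, $(\Psi_n)$ is a.s. relatively compact for locally uniform convergence. Any two limit points are continuous, vanish at $0$ and have the same exponential, so they coincide. Thus a.s. $\Psi_n$ converges locally uniformly to a random continuous function $\Psi$.

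**Identification.** By (13), $|\Psi(x)|\le KW|x|^\alpha$. So $\psi(x):=\mathbb E\Psi(x)$ exists, and
$$|\psi(x)|\le K|x|^\alpha,\qquad|\psi(x+y)-\psi(x)|\le\rho(x,y).$$
Let $k\to\infty$ in the finite sum $\Psi_{n+k}(x)=\sum_{|v|=n}[\Psi_k]_v(L_v^{\mathsf T}x)$, and then condition on $\mathcal F_n$. This gives
$$\mathbb E[\Psi(x)\mid\mathcal F_n]=\sum_{|v|=n}\psi(L_v^{\mathsf T}x).\tag{15}$$
In particular, $\psi(x)=\mathbb E\sum_j\psi(T_j^{\mathsf T}x)$ for all $x$.

Fix $x$ and put $f(g)=\|g\|^{-\alpha}\psi(g^{\mathsf T}x)$. The last identity gives $f(g)=\int f(gh)\,\mu(dh)$. Moreover, $f$ is bounded and
$$\big|\,\|h\|^\alpha f(gh)-f(g)\big|\le K|x|^\alpha\big(\|h-I\|^\alpha+\|h-I\|^{\alpha/2}\big).$$
So Lemma 5 applies, and $\psi(u^{\mathsf T}x)=\|u\|^\alpha\psi(x)$ for $u\in\operatorname{supp}\mu$. The $u\in G$ for which this holds for all $x$ form a closed subgroup. Hence (2) holds.

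The right side of (15) is therefore $W_n\psi(x)$. Letting $n\to\infty$ gives $\Psi(x)=W\psi(x)$ a.s., and by continuity this holds for all $x$ simultaneously. Together with (14), this proves the asserted convergence.

Finally, fix an outcome for which $W>0$ and $\Psi_n\to W\psi$. Each $\Psi_n/W$ is then the exponent of a compound Poisson process, and $\psi$ is continuous. By Lévy's continuity theorem, $e^{t\psi}$ is a characteristic function for every $t\ge0$. So $\psi$ is the exponent of a Lévy process. ∎

The remaining arguments follow [AMe, MM].

*Proof of Theorem 1.* For an endogenous solution $Z$ and a Lévy exponent $\psi$ satisfying (2), put
$$\Xi(x)=\exp\big(i\langle x,W^*+Z\rangle+W\psi(x)\big).$$
The characteristic function of $W^*+Z+Y_W$ is $\mathbb E\,\Xi(x)$.

*Sufficiency.* Passing to the limit in $W_{n+1}^*=C+\sum_jT_j[W_n^*]_j$ gives $W^*=C+\sum_jT_j[W^*]_j$. Together with (2) and the recursions for $W$ and $Z$, this yields
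$$\Xi(x)=e^{i\langle x,C\rangle}\prod_j[\Xi]_j(T_j^{\mathsf T}x).$$
Conditioning on $\mathcal F_1$ and taking expectations gives (1) in terms of characteristic functions.

*Necessity.* Let $X$ solve (1), with characteristic function $\phi$, and put $\Phi_n(x)=\prod_{|v|=n}\phi(L_v^{\mathsf T}x)$. By (1), $e^{i\langle x,W_n^*\rangle}\Phi_n(x)$ is a bounded martingale with mean $\phi(x)$. Since $W_n^*\to W^*$ in probability, $\Phi_n(x)$ converges in $L^1$ to some $\Phi(x)$, and
$$\phi(x)=\mathbb E\big[e^{i\langle x,W^*\rangle}\Phi(x)\big].\tag{16}$$

The function $\phi_n=\mathbb E\Phi_n$ is the characteristic function of $H_n=\sum_{|v|=n}L_vX_v$, where the $X_v$ are i.i.d. copies of $X$ independent of $\mathcal F$. The sequence $(H_n)$ is tight, because $W_n^*+H_n\overset d=X$ and $(W_n^*)$ is tight. So $\phi_\infty:=\lim_n\phi_n=\mathbb E\Phi$ is a characteristic function.

Letting $k\to\infty$ in $\mathbb E[\Phi_{n+k}(x)\mid\mathcal F_n]=\prod_{|v|=n}\phi_k(L_v^{\mathsf T}x)$ gives
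$$\mathbb E[\Phi(x)\mid\mathcal F_n]=\prod_{|v|=n}\phi_\infty(L_v^{\mathsf T}x).$$
Taking expectations with $n=1$ shows that $\phi_\infty$ satisfies (5). Letting $n\to\infty$ and applying Proposition 6 to $\phi_\infty$ gives $\Phi(x)=\exp(i\langle x,Z\rangle+W\psi(x))$ a.s. By (16), $\phi=\mathbb E\,\Xi$. ∎

## 6. Proof of Theorem 2

Let $Z$ be an endogenous solution, with characteristic function $\phi$. Its law solves the homogeneous equation, and $Z=\sum_{|v|=n}L_v[Z]_v$ a.s. for every $n$.

**The case $\alpha\le1$.** We have $M_n(x)=\mathbb E[e^{i\langle x,Z\rangle}\mid\mathcal F_n]\to e^{i\langle x,Z\rangle}$. By Proposition 6, in which now $w=0$, this limit also equals $e^{W\psi(x)}$. By continuity in $x$, a.s. $i\langle x,Z\rangle=W\psi(x)$ for all $x$. Hence $\psi(x)=i\langle x,z\rangle$ for a deterministic $z$, and $Z=Wz$.

Now (2) reads $uz=\|u\|^\alpha z$ for $u\in U$. If $\alpha<1$, this forces $z=0$, because $|uz|=\|u\|\,|z|$ and, by (A), $U$ contains an element of norm less than $1$. If $\alpha=1$, it gives the condition in (b). Conversely, that condition makes $Wz$ an endogenous solution, by the recursion for $W$. It clearly implies $\mathbb E[Z_1]z=z$, and the reverse implication is the equality argument that led to (12).

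**The case $\alpha>1$.** By Proposition 4, $Z\in L^s$ for $1\le s<\alpha$. With $z=\mathbb EZ$ we have $Z_nz=\mathbb E[Z\mid\mathcal F_n]$. So $(Z_nz)$ is a uniformly integrable martingale, bounded in these $L^s$, with limit $Z$. Conversely, every a.s. limit of $Z_nz$ is an endogenous solution, because $Z_{n+1}z=\sum_jT_j[Z_nz]_j$.

If $\alpha>2$, then $Z=z$ by Proposition 4, and so $Z_1z=z$ a.s. If $\alpha=2$, then $Z\in L^2$, and conditioning on $\mathcal F_1$ gives
$$\mathbb E|Z-z|^2=\mathbb E|Z_1z-z|^2+m(2)\,\mathbb E|Z-z|^2.$$
Since $m(2)=1$, we get $Z_1z=z$ a.s., and hence $Z=\lim_n Z_nz=z$. This proves (d).

For the sufficient condition in (c), use the von Bahr–Esseen inequality [vBE]: $\mathbb E|\sum_k\xi_k|^\beta\le2\sum_k\mathbb E|\xi_k|^\beta$ for independent centred real $\xi_k$ and $1\le\beta\le2$. Apply it coordinatewise, conditionally on $\mathcal F_n$, to
$$Z_{n+1}z-Z_nz=\sum_{|v|=n}L_v\big([Z_1z]_v-z\big).$$
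This gives $\mathbb E|Z_{n+1}z-Z_nz|^\beta\le Km(\beta)^n$. So $(Z_nz)$ is a martingale bounded in $L^\beta$, and hence uniformly integrable. ∎

**The complex case.** For complex weights, let $Z_\infty=\lim_n Z_n$ if $\mathbb EZ_1=1$ and the limit exists a.s., and let $Z_\infty=0$ otherwise. Each $aZ_\infty$ with $a\in\mathbb C$ is an endogenous solution, and by Theorem 2 there are no others. So, under (A) alone, the solutions of the homogeneous complex equation are exactly the laws of $Y_W+aZ_\infty$, with $Y$ strictly $(U,\alpha)$-stable and independent of $(W,Z_\infty)$. This is [MM, Theorem 1.2] without its extra hypothesis at $\alpha=1$.

## References

[ABM] G. Alsmeyer, J. D. Biggins and M. Meiners, The functional equation of the smoothing transform, *Ann. Probab.* 40 (2012), 2069–2105.

[AMa] G. Alsmeyer and B. Mallein, A simple method to find all solutions to the functional equation of the smoothing transform, arXiv:1907.04111.

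[AMe] G. Alsmeyer and M. Meiners, Fixed points of the smoothing transform: two-sided solutions, *Probab. Theory Related Fields* 155 (2013), 165–199.

[B] J. D. Biggins, Martingale convergence in the branching random walk, *J. Appl. Probab.* 14 (1977), 25–37.

[BF] T. Bénard and J. Frisch, Classification of Choquet–Deny Lie groups, arXiv:2609.11731.

[BK] J. D. Biggins and A. E. Kyprianou, Seneta–Heyde norming in the branching random walk, *Ann. Probab.* 25 (1997), 337–360.

[C] A. Caliebe, Symmetric fixed points of a smoothing transformation, *Adv. Appl. Probab.* 35 (2003), 377–394.

[Gui] Y. Guivarc'h, Croissance polynomiale et périodes des fonctions harmoniques, *Bull. Soc. Math. France* 101 (1973), 333–379.

[Gut] A. Gut, *Stopped Random Walks*, 2nd ed., Springer, 2009.

[IM] A. Iksanov and M. Meiners, Fixed points of multivariate smoothing transforms with scalar weights, *ALEA Lat. Am. J. Probab. Math. Stat.* 12 (2015), 69–114.

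[L] R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in *Classical and Modern Branching Processes*, Springer, 1997, 217–221.

[MM] M. Meiners and S. Mentemeier, Solutions to complex smoothing equations, *Probab. Theory Related Fields* 168 (2017), 199–268. Numbering refers to the July 2015 version of arXiv:1507.08043.

[vBE] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.
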